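\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}
\newtheorem*{boettcher}{B\"ottcher's theorem}
\newtheorem*{sml}{Skolem--Mahler--Lech theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Kbar}{\overline K}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[Common zeros of iterates by counting]
{Common zeros of iterates of polynomials by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hsia and Tucker proved that if $f,g\in\C[x]$ are compositionally
independent and not both linear, and $c\in\C[x]$ is an iterate of
neither, then the polynomials
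\[ \gcd\bigl(f^{\circ m}(x)-c(x),\,g^{\circ n}(x)-c(x)\bigr),
   \qquad m,n\ge1, \]
have only finitely many roots in all. We give a short proof by counting
sums of products of iterates. It uses no canonical heights,
equidistribution or Julia sets, and it treats algebraic and
transcendental coefficients together.
\end{abstract}

\maketitle

For multiplicatively independent integers $a,b\ge2$, Bugeaud, Corvaja
and Zannier \cite{BCZ} showed that $\gcd(a^n-1,b^n-1)$ grows
subexponentially in $n$. Ailon and Rudnick \cite{AR} found that when $a$
and $b$ are multiplicatively independent nonconstant complex
polynomials, these greatest common divisors all divide one fixed nonzero
polynomial. Ostafe \cite{Ost} asked what happens when powers are
replaced by iterates, and Hsia and Tucker \cite{HT} gave an answer. We
write $f^{\circ k}$ for the $k$-th iterate of $f$, with
$f^{\circ0}(x)=x$.

\begin{definition}
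Polynomials $f$ and $g$ are \emph{compositionally independent} if
distinct words in $f$ and $g$, read as compositions, give distinct
polynomials.
\end{definition}

The purpose of this paper is to give an elementary proof of their main
theorem.

\begin{theorem}[Hsia--Tucker]\label{main}
Let $f,g\in\C[x]$ be compositionally independent, with
$\max(\deg f,\deg g)\ge2$, and let $c\in\C[x]$. Then only finitely many
$\lambda\in\C$ satisfy
\begin{equation}\label{eq:main}
 f^{\circ m}(\lambda)=g^{\circ n}(\lambda)=c(\lambda)
\end{equation}
for some $m,n\ge1$ with $f^{\circ m}\ne c$ and $g^{\circ n}\ne c$.
\end{theorem}

When $c$ is an iterate of neither $f$ nor $g$, every pair $(m,n)$ is
allowed, and this is \cite[Theorem 1]{HT}. For completeness we also
prove the version with $m=n$ \cite[Theorem 3]{HT}, which includes the
case of two linear polynomials.

\begin{theorem}[Hsia--Tucker]\label{diagonal}
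Let $f,g\in\C[x]$ be compositionally independent and let $c\in\C[x]$.
Then only finitely many $\lambda\in\C$ satisfy
$f^{\circ n}(\lambda)=g^{\circ n}(\lambda)=c(\lambda)$ for some $n\ge1$.
\end{theorem}

The proof of Theorem \ref{main} in \cite{HT} has three stages when $f$
and $g$ are nonlinear. Given infinitely many solutions, equidistribution
of small points over number fields and function fields shows that $f$
and $g$ have the same canonical height. Theorems of Benedetto
\cite{Ben05} and Baker \cite{Bak}, with a separate argument for
isotrivial maps, show that they have the same preperiodic points. The
classification of polynomials sharing a Julia set \cite{BE,SS} then
yields a relation between $f$ and $g$. Noytaptim and Zhong \cite{NZ}
extended the theorem to rational functions. They keep the
equidistribution argument and replace the last stage by the Tits
alternative of Bell, Huang, Peng and Tucker \cite{BHPT}. Recently Yang
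and Zhong \cite{YZ} gave a new treatment of pairs of linear maps, which
removes the degree hypothesis from \cite[Theorem 1]{HT}. Every proof of
the nonlinear case that we know of rests on equidistribution.

The proof given here needs none of the three stages. Apart from basic
algebra and complex analysis, it uses only the existence of the
B\"ottcher coordinate near infinity. The idea is to bound the degree $N$
of a single solution $\lambda$ over the field of definition. We write
down about $N^{5/4}$ products of iterates of $f$ and $g$, each of degree
less than $N$. Their growth near infinity shows that their subset sums
are distinct. On the other hand, each subset sum is determined by its
value at $\lambda$, and these values are so small that there are at most
$\exp(N(\log N)^{O(1)})$ of them. Hence $N$ is bounded.

\begin{remark}
Several ingredients are borrowed. Products of iterates indexed by digits
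were used by Benedetto \cite{Ben07} to estimate Vandermonde
determinants. Comparing subset sums to find relations with coefficients
$0,\pm1$ is a classical device; see Bloch and P\'olya \cite{BP} and, for
algebraic numbers of small height, Mignotte \cite{Mig}. Lemma
\ref{count} is a form of Northcott's theorem for a size of the kind used
in transcendence theory \cite{Lang}. Step 4 of Lemma \ref{distinct} is
an observation found in Jiang and Zieve \cite[\S3]{JZ}.
\end{remark}

Section \ref{prelim} contains two elementary estimates and the statement
of B\"ottcher's theorem. Theorem \ref{main} is proved in Section
\ref{nonlin}, the main point being Lemma \ref{distinct}. Section
\ref{linear}, which is not needed for Theorem \ref{main}, contains the
proof of Theorem \ref{diagonal}. Section \ref{further} poses a question.

\section{Preliminaries}\label{prelim}

Let $f,g,c$ be as in Theorem \ref{main}. A constant polynomial equals
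its own second iterate, so neither $f$ nor $g$ is constant. By symmetry
we may assume that $d=\deg f\ge2$ and $e=\deg g\ge1$. After conjugating
$f,g,c$ by a map $x\mapsto ax$, we may also assume that $f$ is monic.
Let $b$ be the leading coefficient of $g$.

Let $T$ be the finite set consisting of $1$, $2$, $1/b$ and the
coefficients of $f,g,c$. Put $K=\Q(T)$, let $r\ge0$ be its transcendence
degree over $\Q$, and let $\Kbar$ be its algebraic closure in $\C$.
Unless indicated otherwise, implied constants depend only on $f,g,c$.

Let $\Omega$ consist of all nonarchimedean absolute values on $\Kbar$,
together with the absolute values $|\sigma(\cdot)|$ for all embeddings
$\sigma\colon\Kbar\to\C$. For $v\in\Omega$ and $L\ge0$, put
\[ M_v=\max_{\tau\in T}|\tau|_v,\qquad
 B(L)=\{\alpha\in\Kbar:\ |\alpha|_v\le M_v^L
 \text{ for all }v\in\Omega\}. \]
We have $M_v\ge1$ for all $v$, and $M_v\ge2$ for archimedean $v$. Thus
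the sets $B(L)$ increase with $L$, we have $B(L)B(L')\subseteq B(L+L')$,
and a sum of $n$ elements of $B(L)$ lies in $B(L+\log_2n)$. Each $B(L)$
is stable under $\Gal(\Kbar/K)$, since this group permutes $\Omega$ and
fixes $T$.

\begin{lemma}\label{count}
For $D,L\ge1$, the number of $\alpha\in B(L)$ with $[K(\alpha):K]\le D$
is at most $\exp(O_D(L^{r+1}))$.
\end{lemma}

\begin{proof}
We may take $L$ to be an integer. Fix a transcendence basis
$t=(t_1,\dots,t_r)$ of $K$, a nonzero $q\in\Z[t]$ such that the elements
of $qT$ are integral over $\Z[t]$, and a monic $F\in\Z[t][X]$ vanishing
on $qT$. Let $\rho_v$ be the maximum of $1$ and the $v$-absolute values
of the roots of $F$. For $\sigma\in\Gal(\Kbar/\Q(t))$ and $v\in\Omega$,
the absolute value $|\sigma(\cdot)|_v$ lies in $\Omega$, so
\[ |\sigma(q^L\alpha)|_v\le\max_{\tau\in T}|\sigma(q\tau)|_v^L
   \le\rho_v^L. \]
The minimal polynomial of $q^L\alpha$ over $\Q(t)$ has degree at most
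$\delta=D[K:\Q(t)]$. Each of its coefficients $a\in\Q(t)$ therefore
satisfies $|a|_v\le\rho_v^{\delta L}$, with an extra factor $2^\delta$
if $v$ is archimedean. We apply this to three kinds of $v$.

If $v$ extends the absolute value attached to a prime element of the
factorial ring $\Z[t]$, then $\rho_v=1$. Hence $a\in\Z[t]$. Taking one
$v$ that extends $2^{\deg(\cdot)}$, where $\deg$ is the total degree, we
get $\deg a=O_D(L)$. Finally, let $v$ come from an embedding that sends
$t$ to a point of the torus $|z_1|=\dots=|z_r|=1$ with algebraically
independent coordinates. Then $\rho_v=O(1)$, because the coefficients of
$F$ are bounded on the torus. Such points are dense, so
$|a|\le\exp(O_D(L))$ on the whole torus, and by Cauchy's inequality the
coefficients of $a$ obey the same bound.

The minimal polynomial is thus described by $O_D(L^r)$ integers of
absolute value at most $\exp(O_D(L))$, and it has at most $\delta$
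roots.
\end{proof}

The next lemma says that the orbit of a solution stays small until it
reaches $c(\lambda)$.

\begin{lemma}\label{orbit}
There are constants $m_0,L_0\ge1$ with the following property. Let
$p\in\{f,g\}$ have degree $\delta\ge2$, and suppose that
$p^{\circ m}(\lambda)=c(\lambda)$ with $m\ge m_0$. Then
$[K(\lambda):K]\le\delta^m$, and $p^{\circ k}(\lambda)\in B(L_0)$ for
$0\le k\le m$.
\end{lemma}

\begin{proof}
By the triangle inequality there is a $C\ge\max(1,\deg c)$ such that,
for all $v\in\Omega$ and $y\in\Kbar$,
\[ |y|_v^\delta\le M_v^C\max(|p(y)|_v,\,|y|_v^{\delta-1},\,1),
 \qquad |c(y)|_v\le M_v^C\max(1,|y|_v)^C. \]
Choose $m_0$ with $(3/2)^{m_0}>2C$. Then $p^{\circ m}-c$ has degree
$\delta^m$, which gives the first claim. Now fix $v$ and put
$\rho=M_v^{2C}$. The inequalities above imply
\[ |p(y)|_v\ge|y|_v^{3/2}\ \text{ if }|y|_v>\rho,
 \qquad |c(y)|_v\le\max(\rho,|y|_v)^{2C}\ \text{ for all }y. \]
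If $|\lambda|_v>\rho$, then
$|p^{\circ m}(\lambda)|_v>|\lambda|_v^{2C}\ge|c(\lambda)|_v$, which is
false. So $|\lambda|_v\le\rho$, and
$|p^{\circ m}(\lambda)|_v=|c(\lambda)|_v\le\rho^{2C}$. Since $p$ maps
the region $|y|_v>\rho^{2C}$ into itself, no earlier point of the orbit
lies in that region. We may take $L_0=4C^2$.
\end{proof}

From complex dynamics we need only the following; see
\cite[Theorem 9.1]{Mil}.

\begin{boettcher}
Let $p\in\C[x]$ have degree $\delta\ge2$ and leading coefficient
$\gamma^{\delta-1}$. There is a function $\phi(z)=\gamma z+O(1)$,
holomorphic and injective for large $|z|$, such that
$\phi(p(z))=\phi(z)^\delta$.
\end{boettcher}

\section{Proof of Theorem \ref{main}}\label{nonlin}

We begin with the case $e\ge2$. Write an integer $j\ge0$ in bases $d$
and $e$, as $j=\sum_k j_kd^k=\sum_k j'_ke^k$, and put
\[ P_j=\prod_k(f^{\circ k})^{j_k},\qquad
   Q_j=\prod_k(g^{\circ k})^{j'_k}. \]
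Both polynomials lie in $K[x]$ and have degree $j$, and $P_j$ is monic.
Each is a product of $O(\log(j+2))$ iterates of degree at most $j$.

\begin{lemma}\label{distinct}
Suppose that $e\ge2$. For every sufficiently large integer $s$, the
$2^{s^5}$ subset sums of the family
\begin{equation}\label{eq:family}
 P_j\,Q_{is^3}\qquad(0\le j<s^4,\quad 0\le i<s)
\end{equation}
are distinct polynomials.
\end{lemma}

\begin{proof}
Suppose that two subset sums agree for infinitely many $s$. For each
such $s$, subtracting them gives an identity
\begin{equation}\label{eq:relation}
 \sum_{i\in I}A_i\,Q_{is^3}=0,\qquad
 A_i=\pm P_{n_i}+\sum_{j<n_i}\epsilon_{ij}P_j,
\end{equation}
where $\emptyset\ne I\subseteq\{0,\dots,s-1\}$ and
$\epsilon_{ij}\in\{0,\pm1\}$. We will deduce that $f$ and $g$ are
compositionally dependent.

\smallskip
\noindent\textbf{Step 1. The size of each term.}
Let $\phi(z)=z+O(1)$ and $\psi$ be the functions given by B\"ottcher's
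theorem for $f$ and $g$. Choose $R$ so large that on $U=\{|z|>R\}$ both
are holomorphic, injective and of modulus at least $10$, and
$|f(z)|,|g(z)|\ge2|z|$. Put $u=\log|\phi|$ and $w=\log|\psi|$, so that
$\log|z|=u(z)+O(1/|z|)$ and $\log|z|=w(z)+O(1)$. Applying these two
estimates at $f^{\circ k}(z)$ and $g^{\circ k}(z)$ gives
\[ \log|f^{\circ k}(z)|=d^ku(z)+O(2^{-k}/|z|),\qquad
   \log|g^{\circ k}(z)|=e^kw(z)+O(1). \]
Summing over the digits of $j$, we get, uniformly in $j$ and $z\in U$,
\[ \log|P_j(z)|=ju(z)+O(1/|z|),\qquad
   \log|Q_j(z)|=jw(z)+O(\log(j+2)). \]
After increasing $R$, we have $\frac12\le|P_j|/|\phi|^j\le2$ on $U$ for
all $j$. As $|\phi|\ge10$, the top term of $A_i$ dominates:
$|A_i|/|\phi|^{n_i}$ lies between $\frac12-\frac29$ and $2+\frac29$.
Hence, uniformly on $U$,
\begin{equation}\label{eq:size}
 \log|A_i\,Q_{is^3}|=n_iu+is^3w+O(\log s).
\end{equation}
Note that $U$ does not depend on $s$.

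\smallskip
\noindent\textbf{Step 2. We have $\phi\circ g=b\phi^e$.}
Let $z\in U$. The terms of \eqref{eq:relation} are nonzero at $z$ and
add up to zero, so the largest in modulus is at most $s$ times the
second largest. Let $i\ne i'$ be their indices. Comparing
\eqref{eq:size} for $i$ and $i'$, and using $u>1$, we find
\[ \frac{w(z)}{u(z)}=\frac{n_{i'}-n_i}{(i-i')s^3}
   +O\Bigl(\frac{\log s}{s^3}\Bigr). \]
There are at most $s^2$ pairs $(i,i')$. So the image of $w/u$ on $U$ is
covered by intervals of total length $O((\log s)/s)$. This image is an
interval, since $U$ is connected, and $s$ is arbitrarily large. Hence
$w/u$ is constant, and letting $z\to\infty$ shows that $w=u$. Now
$|\phi\circ g|=|\psi\circ g|=|\psi|^e=|\phi|^e$. The holomorphic
function $(\phi\circ g)/\phi^e$ has constant modulus on $U$, so it
equals its limit at infinity, which is $b$.

\smallskip
\noindent\textbf{Step 3. The number $b$ is a root of unity.}
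The leading coefficient of $g^{\circ k}$ is $b^{(e^k-1)/(e-1)}$. So that
of $A_iQ_{is^3}$ is $\pm b^{\kappa_i}$ for an integer
$\kappa_i=is^3/(e-1)+O(\log s)$. For large $s$, any two of the
$\kappa_i$ differ by at least $s$. The terms of highest degree in
\eqref{eq:relation} give $\sum_{i\in J}\pm b^{\kappa_i}=0$ for some
nonempty $J\subseteq I$. If $|b|_v>1$ for some $v\in\Omega$, then
isolating the highest power of $b$ gives $|b|_v^s\le s$, which is false
for large $s$. Thus all positive powers of $b$ lie in $B(0)\cap K$, and
this set is finite by Lemma \ref{count}.

\smallskip
\noindent\textbf{Step 4. A relation between $f$ and $g$.}
Let $b^\ell=1$ with $\ell\ge1$. By Step 2, the $\ell+1$ words
$h_k=f^{\circ k}\circ g\circ f^{\circ(\ell-k)}$, for $0\le k\le\ell$,
satisfy
\[ \phi\circ h_k=b^{d^k}\phi^{\,ed^\ell}\quad\text{on }U. \]
The factor $b^{d^k}$ takes at most $\ell$ values, and $\phi$ is
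injective on $U$. So two of the $h_k$ are the same polynomial, contrary
to compositional independence.
\end{proof}

\begin{proposition}\label{degree}
Suppose that $e\ge2$. The solutions $\lambda$ of \eqref{eq:main} with
$m,n\ge m_0$ have bounded degree over $K$.
\end{proposition}

\begin{proof}
Suppose that $N=[K(\lambda):K]$ is large, and put
$s=\lfloor(N/2)^{1/4}\rfloor$. By Lemma \ref{orbit} we have
$N\le\min(d^m,e^n)$, and so every iterate of $f$ or $g$ of degree less
than $N$ maps $\lambda$ into $B(L_0)$. Therefore
\[ P_j(\lambda),\ Q_j(\lambda)\in B(O(\log N))\qquad(0\le j<N). \]
To a subset sum $H$ of \eqref{eq:family}, attach the $N$ traces
\[ \Tr_{K(\lambda)/K}\bigl(H(\lambda)P_k(\lambda)\bigr)
   \qquad(0\le k<N). \]
They determine $H(\lambda)$, because the $P_k(\lambda)$ form a basis of
$K(\lambda)$ over $K$ and the trace form is nondegenerate. In turn
$H(\lambda)$ determines $H$, because $H\in K[x]$ has degree less than
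$2s^4\le N$.

Each trace is a sum of at most $Ns^5$ conjugates of products
$P_j(\lambda)Q_{is^3}(\lambda)P_k(\lambda)$, so it lies in
$K\cap B(O(\log N))$. Lemmas \ref{distinct} and \ref{count} now give
\[ 2^{s^5}\le\exp\bigl(O(N(\log N)^{r+1})\bigr). \]
Thus $N^{1/4}=O((\log N)^{r+1})$, and $N$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A solution with $m<m_0$ or $n<m_0$ is a root of one of finitely many
nonzero polynomials. The remaining solutions lie in $B(L_0)$, by Lemma
\ref{orbit} applied to $f$. They also have bounded degree over $K$. For
$e\ge2$ this is Proposition \ref{degree}, and for $e=1$ it holds because
$g^{\circ n}-c$ is a nonzero polynomial over $K$ of degree at most
$\max(1,\deg c)$. By Lemma \ref{count} there are only finitely many of
them.
\end{proof}

\section{Proof of Theorem \ref{diagonal}}\label{linear}

For two linear maps we use the rational curves of Yang and Zhong
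\cite[\S2]{YZ}, and we claim no novelty for the method. Since $m=n$, the
only diophantine input needed is the following \cite{Lech}.

\begin{sml}
Let $\gamma_1,\dots,\gamma_k\in\C^*$ be distinct and let
$R_1,\dots,R_k\in\C[x]$ be nonzero, where $k\ge1$. If
$\sum_iR_i(n)\gamma_i^n=0$ for infinitely many positive integers $n$,
then $\gamma_i/\gamma_j$ is a root of unity for some $i\ne j$.
\end{sml}

\begin{proof}[Proof of Theorem \ref{diagonal}]
Each $n$ contributes finitely many $\lambda$, as
$f^{\circ n}\ne g^{\circ n}$, and at most two values of $n$ have
$c\in\{f^{\circ n},g^{\circ n}\}$. By Theorem \ref{main} we may
therefore assume that $f$ and $g$ are linear. Suppose that there are
distinct solutions $\lambda_n$ for infinitely many $n$.

The maps $f$ and $g$ do not commute, so they are not both translations.
After conjugating and possibly exchanging them, we have $f(x)=\alpha x$
and $g(x)=\beta x+\gamma$ with $\gamma\ne0$. Neither map has finite
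order, so $\alpha$ is not a root of unity, and neither is $\beta$ unless
$\beta=1$. The rational function $X=c(x)/x$ satisfies
$X(\lambda_n)=\alpha^n$ whenever $\lambda_n\ne0$, so it is nonconstant.
Recall that for every $Y\in\C(x)$ there is a nonzero polynomial $F$ with
$F(X,Y)=0$.

\smallskip
\noindent\textbf{Case I: $\beta=1$.} Take $Y=(c(x)-x)/\gamma$. Then
$Y(\lambda_n)=n$, so $F(\alpha^n,n)=0$ for infinitely many $n$. This
contradicts the Skolem--Mahler--Lech theorem.

\smallskip
\noindent\textbf{Case II: $\beta\ne1$.} Let $\xi\ne0$ be the fixed point
of $g$, and take $Y=(c(x)-\xi)/(x-\xi)$. Then $Y(\lambda_n)=\beta^n$
whenever $\lambda_n\ne\xi$, so $F(\alpha^n,\beta^n)=0$ for infinitely
many $n$. By the Skolem--Mahler--Lech theorem, $\alpha$ and $\beta$ are
multiplicatively dependent, say $\alpha^i=\beta^j$ with $i>0$ and
$j\ne0$. If $j<0$, then $f^{\circ i}\circ g^{\circ|j|}$ and
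$g^{\circ|j|}\circ f^{\circ i}$ are translations and so commute,
contrary to independence. Hence $j>0$.

Now $X^i=Y^j$, since this holds at infinitely many points. The only
possible finite pole of $X$ is $0$, and that of $Y$ is $\xi$, so both
are polynomials. Both have degree $\deg c-1>0$ and the same leading
coefficient as $c$. It follows that $i=j$ and $X=Y$. Subtracting
$c-\xi=(x-\xi)X$ from $c=xX$ gives $X=1$, a contradiction.
\end{proof}

\section{Further directions}\label{further}

Proposition \ref{degree} uses \eqref{eq:main} only to know that the
iterates of degree less than $[K(\lambda):K]$ map $\lambda$ into
$B(L_0)$. This also holds when $\lambda$ is preperiodic for both $f$ and
$g$, since a finite orbit cannot enter the region $|y|_v>\rho$ in the
proof of Lemma \ref{orbit}. So the same argument shows that
compositionally independent nonlinear polynomials have finitely many
common preperiodic points, a known consequence of the theorem of Baker
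and DeMarco \cite{BD}.

The argument does rely on the common superattracting fixed point at
infinity, which rational functions need not have.

\begin{question}
Is there an analogue of Lemma \ref{distinct} for rational functions that
gives a counting proof of the nonlinear case of \cite{NZ}?
\end{question}

\end{document}
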